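\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\id{\operatorname{id}}
\def\tp{\operatorname{tp}}
\def\acl{\operatorname{acl}}
\def\aut{\operatorname{Aut}}
\def\corr{\operatorname{Corr}}
\def\LGC{\mathcal L_{\operatorname{GC}}}
\def\LD{\mathcal L_{\operatorname{Douady}}}

\begin{document}

\title[$\aleph_0$-categoricity and correspondences]{$\aleph_0$-categoricity and correspondences on strongly minimal compact complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Moosa and Pillay that, for a strongly minimal compact complex manifold, $\aleph_0$-categoricity in some full countable language, $\aleph_0$-categoricity in the Douady language, and finiteness of the set of correspondences are all equivalent. One direction is reduced to a graph with components of bounded size, and the other to the fact that a holomorphic map near the identity has long orbits. Zilber's theorem on $\aleph_0$-categorical strongly minimal sets, the classification of modular manifolds, and purity of the branch locus are not used. The proof applies equally to singular varieties.
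\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is about the question of when a compact complex manifold $X$ with no proper infinite analytic subsets is $\aleph_0$-categorical. The natural language of $X$ names every point, so one must first choose a countable language with the same definable sets. Moosa and Pillay~\cite[Theorem~3.15]{MP} proved that such a language can be chosen $\aleph_0$-categorical if and only if $X$ has finitely many finite-to-finite correspondences, and that two canonical choices then work: the language of generalised correspondences and the Douady language. Our purpose is to give a simpler proof of this result, which appears below as Theorem~\ref{main}.

The proof in~\cite{MP}, which is the only one we know of, runs as follows. To pass from finiteness to categoricity, the algebraic closure of the empty set is computed exactly. This uses normalisation and purity of the branch locus to control fibres and composites of correspondences, followed by a comparison of each orbit with a generic one. The Douady language is treated by an induction relying on~\cite[Proposition~3.4]{MMT}. For the converse, Zilber's theorem that $\aleph_0$-categorical strongly minimal sets are locally modular is combined with the Pillay--Scanlon classification of modular strongly minimal manifolds~\cite[Proposition~5.1]{PS}.

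Two elementary observations replace these steps. In section~2 we view the union of finitely many correspondences as a graph. It is transitive up to finitely many exceptions, so its components have bounded size, and permuting the components gives enough automorphisms to handle both languages at once. The exceptional points never have to be identified. In section~3 we note that among uncountably many correspondences two have branches that are very close. Following one branch and returning along the other gives a map near the identity, whose orbits are too long for an $\aleph_0$-categorical structure. Smoothness of $X$ is needed in neither section.

Several ingredients have precedents. The statements of Lemma~\ref{plane}(a),(b) and Proposition~\ref{product} are essentially in~\cite{MP}; they are proved here from scratch. Covering a component of the Douady space by product families is an idea from~\cite[Lemma~2.4]{MMT}. Decomposition into components is a standard tool for mutually algebraic and cellular structures~\cite{La,BL}. Lemma~\ref{orbit} is an easy case of the classical principle that a periodic map cannot be too near the identity, for which see Newman~\cite{Ne}.

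\smallskip

We now fix terminology. A \emph{variety} is a reduced and irreducible complex space, and analytic subsets are closed. For a compact variety $X$, the structure $\mathcal A(X)$ has the analytic subsets of the powers of $X$ as its basic relations. It eliminates quantifiers (Zilber, see~\cite{Zi}). Thus $X$ is \emph{strongly minimal} when it is infinite and its proper analytic subsets are finite. \emph{Throughout, $X$ is a strongly minimal compact complex variety, of dimension $d>0$.}

From complex analysis we use Remmert's proper mapping theorem, the descending chain condition for analytic subsets of a compact space, and basic dimension theory~\cite{Fi}. In particular, for a holomorphic map of varieties $A\to Y$, every irreducible component of a nonempty fibre has dimension at least $\dim A-\dim Y$. From model theory we use the basic theory of strongly minimal sets and the Ryll-Nardzewski theorem~\cite{Ma}: a structure $M$ in a countable language is $\aleph_0$-categorical if and only if each $M^n$ has finitely many $0$-definable subsets. ``Definable'' allows parameters, and $\acl$ is taken in the home sort.

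\begin{definition}[cf.~\cite{Mo,MP}]
A countable relational language $\mathcal L$, interpreted on $X$, is a \emph{full countable language} if $(X,\mathcal L)$ and $\mathcal A(X)$ have the same definable sets. If one exists, $X$ is \emph{essentially saturated}. If one exists with $(X,\mathcal L)$ $\aleph_0$-categorical, $X$ is \emph{essentially $\aleph_0$-categorical}.
\end{definition}

\begin{definition}[cf.~\cite{MP}]
Call $T\subseteq X^2$ \emph{finite-to-finite} if both projections $T\to X$ have finite fibres. A \emph{correspondence} is an irreducible analytic finite-to-finite set with both projections onto $X$, and $\corr X$ is the set of correspondences. A \emph{generalised correspondence} is an irreducible analytic subset of some $X^n$, of dimension $d$, on which every co-ordinate takes all values in $X$. The language $\LGC$ has these sets as its basic relations.
\end{definition}

\begin{example}[The Douady language]
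\label{douady}
The Douady space $D(X^n)$ is the base of the universal flat family of compact complex subspaces of $X^n$~\cite{Do}. An irreducible component of it is \emph{prime} if it contains the point $[A]$ of some reduced and irreducible $A\subseteq X^n$. Suppose $X$ is essentially saturated, so that the prime components are compact~\cite[Theorem~3.3]{Mo}. Let $\mathcal A_X$ be the structure whose sorts are $X$ and the prime components of all the $D(X^n)$, and whose relations are the universal families over these components. The basic relations of $\LD$ are the subsets of powers of $X$ that are $0$-definable in $\mathcal A_X$.

This is a full countable language (cf.~\cite{Mo}). Indeed, there are countably many components~\cite{Fu2}, each irreducible analytic set is a fibre of one of the families, and definability of types lets one take parameters from $X$.
\end{example}

Besides the universal property of $D(X^n)$ we need one standard fact about flat maps, which is also used in~\cite{MP} and in~\cite[Lemma~2.3]{MMT}. See~\cite{Fu1,Ba} for the behaviour of fibres in flat analytic families, and~\cite[12.2.1]{EGA} for the algebraic counterpart.

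\begin{fact}
\label{flat}
If a proper flat holomorphic map to a variety $C$ has one reduced and irreducible fibre, then all its fibres over some nonempty open subset of $C$ are reduced and irreducible.
\end{fact}

For $T\subseteq X^2$ we write $T_a=\{y:(a,y)\in T\}$. A \emph{slice} is a set $\{a\}\times X$ or $X\times\{a\}$. Projection to the co-ordinates in $J$ is denoted by $\pi_J$.

\begin{lemma}
\label{plane}
\begin{itemize}
\item[(a)] An irreducible analytic subset of $X^2$ is a point, a slice, a correspondence, or $X^2$. Correspondences have dimension $d$.
\item[(b)] Distinct correspondences have finite intersection.
\item[(c)] A definable finite-to-finite set is covered, apart from finitely many points, by finitely many correspondences.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S\neq X^2$ be irreducible. If one projection of $S$ is a point, then $S$ is a point or a slice. Otherwise both projections are onto. Some $S_a$ is a proper subset of $X$, hence finite, and so $\dim S=d$. Being irreducible of dimension $d$ and not a slice, $S$ contains no slice. So all fibres are finite.

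(b) The intersection has dimension less than $d$. Its image in $X$ is therefore finite, and so are the fibres.

(c) By quantifier elimination the set is a finite union of sets $S\setminus S'$, with $S$ irreducible analytic and $S'\subsetneq S$ analytic. If $S$ were a slice or $X^2$, then $S\setminus S'$ would have an infinite fibre. Now apply~(a).
\end{proof}

\section{The first half: finitely many correspondences}

\noindent
Assume in this section that $\corr X$ is finite, and let $R\subsetneq X^2$ be the union of all correspondences. It is analytic, finite-to-finite, reflexive and symmetric. We begin by describing the analytic subsets of $X^n$.

\begin{lemma}
\label{pairs}
Suppose $n\geq 2$ and $A\subseteq X^n$ is irreducible analytic, with $\pi_{ij}(A)=X^2$ for all $i\neq j$. Then $A=X^n$.
\end{lemma}

\begin{proof}
We use induction, the case $n=2$ being trivial. For $n>2$, every projection of $A$ to $X^{n-1}$ is onto, so $\dim A\geq (n-1)d$. The fibres of $A$ over the first $n-2$ co-ordinates therefore have no isolated points. Applying Lemma~\ref{plane}(a) to these fibres, we see that each $(z,x,y)\in A$, where $z\in X^{n-2}$, satisfies one of
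$$(x,y)\in R,\qquad \{z\}\times\{x\}\times X\subseteq A,\qquad \{z\}\times X\times\{y\}\subseteq A.$$
Each condition defines an analytic subset of $A$, the last two being intersections of analytic conditions. So one of them holds on all of $A$. The first is excluded by hypothesis. Either of the others gives $A=X^n$, since the projections to $X^{n-1}$ are onto.
\end{proof}

\begin{proposition}
\label{product}
Each $X^n$ contains finitely many generalised correspondences. Up to the order of co-ordinates, every irreducible analytic $A\subseteq X^n$ is a product of points and generalised correspondences. Consequently $\LGC$ is a full countable language.
\end{proposition}

\begin{proof}
By Lemma~\ref{plane}(a), a generalised correspondence in $X^n$ lies in
$$W_n:=\{x\in X^n:(x_i,x_j)\in R\text{ for all }i,j\}.$$
This analytic set is finite over $X$, so has dimension at most $d$. The generalised correspondences are thus among its finitely many irreducible components.

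For the second statement, split off the co-ordinates that are constant on $A$, so that we may assume $\pi_i(A)=X$ for all $i$. Let $I$ be a maximal set of indices such that $\pi_{ij}(A)=X^2$ for all distinct $i,j\in I$. Then $\dim A\geq |I|d$ by Lemma~\ref{pairs}. By maximality we can partition the indices into sets $J_i\ni i$, for $i\in I$, such that $\pi_{ij}(A)$ is a correspondence for each $j\in J_i$ other than $i$. The $i$th co-ordinate is then finite-to-one on $A_i:=\pi_{J_i}(A)$, so $A_i$ is a generalised correspondence. Now $A$ is contained in $\prod_{i\in I}A_i$, which is irreducible of dimension $|I|d$. Hence the two are equal.

It follows that $\LGC$ is countable and that every analytic set is definable in it.
\end{proof}

Regard $R$ as a graph on $X$, and call its connected components \emph{blocks}. The next lemma is the main point of this section.

\begin{lemma}
\label{blocks}
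There is a finite bound on the sizes of the blocks.
\end{lemma}

\begin{proof}
By strong minimality the finite sets $R_a$ have bounded size, so it suffices to bound the diameter of a block. The composite $R\circ R$ is definable and finite-to-finite, so $E:=(R\circ R)\setminus R$ is finite by Lemma~\ref{plane}(c). If $x_0,\dots,x_\ell$ is a shortest path between its ends, then the $\ell-1$ pairs $(x_i,x_{i+2})$ are distinct elements of $E$. Hence $\ell\leq |E|+1$.
\end{proof}

Let $\Gamma$ be the group of permutations of $X$ that preserve every generalised correspondence.

\begin{proposition}
\label{oligo}
$\Gamma$ has finitely many orbits on each $X^n$.
\end{proposition}

\begin{proof}
Let $m\geq 2$ bound the sizes of the blocks, and let $\mathcal L_0$ be the finite set of generalised correspondences of arity at most $m$. The entries of a tuple in a generalised correspondence $G\subseteq X^n$ lie in one block, as $G\subseteq W_n$. So if $n>m$, every tuple in $G$ has a repetition, and by irreducibility a single equation $x_i=x_j$ with $i\neq j$ holds on $G$. Then $G$ is obtained by repeating a co-ordinate in a generalised correspondence of arity $n-1$. By induction, $\Gamma=\aut(X,\mathcal L_0)$.

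The structure $(X,\mathcal L_0)$ is the disjoint union of its blocks. An isomorphism between two finite unions of blocks preserves $R$, so it takes blocks to blocks. It extends to an automorphism, because equally many blocks of each isomorphism type remain on the two sides. Hence the orbit of an $n$-tuple is determined by the isomorphism type of the union of the blocks it meets, with the tuple marked. That is a structure of size at most $mn$ in a finite language, so there are finitely many possibilities.
\end{proof}

The same group serves for the Douady language, which is available by Proposition~\ref{product}.

\begin{proposition}
\label{extend}
Every $\gamma\in\Gamma$ preserves the basic relations of $\LD$.
\end{proposition}

\begin{proof}
It is enough to extend $\gamma$ to an automorphism of $\mathcal A_X$. Fix $n$, and consider the pairs $(I,B)$ where $I\subseteq\{1,\dots,n\}$ and $B$ is a product of generalised correspondences in the co-ordinates outside $I$, taken in any order. We allow $I$ or its complement to be empty. The family $(\{a\}\times B:a\in X^I)$ is a product over $X^I$, hence flat. It therefore induces an injective holomorphic map
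$$\phi_{I,B}:X^I\to D(X^n),\qquad a\mapsto[\{a\}\times B],$$
whose image is a compact irreducible analytic set. By Proposition~\ref{product} there are finitely many of these images, and together they contain the point of every reduced and irreducible subspace of $X^n$.

Let $C$ be a prime component. By Fact~\ref{flat} the images cover a nonempty open subset of $C$. As $C$ is irreducible it lies in one of them, and as it is a component it equals that one. Write $C=\phi(X^I)$ with $\phi=\phi_{I,B}$, and let $\gamma$ act on $C$ by $\phi(a)\mapsto\phi(\gamma a)$. Since $\gamma B=B$, the fibre $\{a\}\times B$ over $\phi(a)$ is taken to the fibre $\{\gamma a\}\times B$ over $\phi(\gamma a)$. Doing this for every $n$ and $C$ gives the required extension.
\end{proof}

\section{The converse}

\noindent
We now drop the assumption on $\corr X$. The analytic input is the following lemma, in which $\mathbb B$ is the open unit ball of $\mathbb C^d$.

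\begin{lemma}
\label{orbit}
Suppose holomorphic maps $h_\nu:\mathbb B\to\mathbb C^d$, none of them the identity, converge uniformly to the identity. Then for every $N\geq 1$ there are $\nu$ and $x_0$ such that the iterates $x_0,h_\nu(x_0),\dots,h_\nu^N(x_0)$ lie in $\mathbb B$ and are distinct.
\end{lemma}

\begin{proof}
Take $\delta>0$ with $(1+\delta)^N<2$. By Cauchy's estimates we can choose $\nu$ so that, on $\frac12\mathbb B$, the map $g:=h_\nu-\id$ is $\delta$-Lipschitz and $|g|<\frac1{4N}$. By the identity theorem there is $x_0\in\frac14\mathbb B$ with $g(x_0)\neq 0$. The iterates $x_j:=h_\nu^j(x_0)$, for $j\leq N$, stay in $\frac12\mathbb B$. The steps $v_j:=x_{j+1}-x_j=g(x_j)$ satisfy $|v_{j+1}-v_j|\leq\delta|v_j|$, so by induction
$$|v_j-v_0|\leq\big((1+\delta)^j-1\big)|v_0|<|v_0|\qquad(j<N).$$
Thus $\operatorname{Re}\langle v_j,v_0\rangle>0$, and $\operatorname{Re}\langle x_j,v_0\rangle$ is strictly increasing in $j$.
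\end{proof}

For the next two propositions, fix a full countable language $\mathcal L$ in which $X$ is $\aleph_0$-categorical, and work in the strongly minimal structure $(X,\mathcal L)$. By the Ryll-Nardzewski theorem there are integers $N_k$ such that
\begin{equation}
\label{bound}
|\acl(u)|\leq N_k\quad\text{for all }u\in X^k.
\end{equation}

\begin{proposition}
\label{countable}
$\corr X$ is countable.
\end{proposition}

\begin{proof}
Suppose not. At a general point of a correspondence $S$, both projections are local biholomorphisms to the smooth locus of $X$. Fix a countable basis of co-ordinate balls for that locus. Then $S$ contains the graph of a biholomorphism $f_S$ from one of these balls onto an open subset of $X$. We can choose uncountably many $S$ for which the ball is the same, say $U$, and which are all definable with the same number $k$ of parameters. The maps $f_S$ are distinct by Lemma~\ref{plane}(b).

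The space of continuous maps $U\to X$, with locally uniform convergence, is separable and metrisable. So an uncountable subset of it has a non-isolated point. We obtain correspondences $S$ and $S_\nu\neq S$, definable over $k$-tuples $b$ and $b_\nu$, such that $f_{S_\nu}\to f_S$. Identify a relatively compact ball in $U$ with $\mathbb B$. For large $\nu$ the maps
$$h_\nu:=f_S^{-1}\circ f_{S_\nu}$$
are defined on $\mathbb B$, and they converge uniformly to the identity. None is the identity, since $S\cap S_\nu$ is finite.

For $x\in\mathbb B$, putting $y=f_{S_\nu}(x)$, we have $(x,y)\in S_\nu$ and $(h_\nu(x),y)\in S$. Hence $h_\nu(x)\in\acl(x,b,b_\nu)$. All iterates of a point $x_0$ under $h_\nu$ therefore lie in $\acl(x_0,b,b_\nu)$. Lemma~\ref{orbit} with $N=N_{2k+1}$ now contradicts~(\ref{bound}).
\end{proof}

\begin{proposition}
\label{finite}
$\corr X$ has at most $N_1$ elements.
\end{proposition}

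\begin{proof}
By Proposition~\ref{countable} there is a countable $P\subseteq X$ over which every correspondence is definable. Let $T$ be a union of $k$ distinct correspondences, defined by a formula $\psi(x,y,b)$. It is finite-to-finite, and by Lemma~\ref{plane}(b) we have $|T_a|\geq k$ for all but finitely many $a$. Both properties hold with finite bounds, so they are implied by $\tp(b)$.

Being uncountable and strongly minimal in a countable language, $(X,\mathcal L)$ is $\aleph_1$-saturated. So $\tp(b)$ has a realisation $b'$ in $X$ that is independent from $P$. Let $T'$ be defined by $\psi(x,y,b')$. By Lemma~\ref{plane}(c) there is a finite union $V$ of correspondences with $T'\setminus V$ finite. This finite set is definable over $Pb'$, so its entries lie in the countable set $\acl(Pb')$. Choose $a\notin\acl(Pb')$ with $|T'_a|\geq k$. Then $T'_a\subseteq V_a$, and therefore
$$T'_a\subseteq\acl(Pa)\cap\acl(b'a)=\acl(a).$$
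The equality holds because $P$, $b'$ and $a$ are independent. Thus $k\leq N_1$.
\end{proof}

We can now prove the theorem. When $X$ is a manifold it is~\cite[Theorem~3.15]{MP}.

\begin{theorem}
\label{main}
For a strongly minimal compact complex variety $X$, the four conditions below are equivalent.
\begin{itemize}
\item[(i)] There are only finitely many correspondences on $X$.
\item[(ii)] $X$ is essentially saturated, and is $\aleph_0$-categorical in $\LGC$.
\item[(iii)] $X$ is essentially saturated, and is $\aleph_0$-categorical in $\LD$.
\item[(iv)] $X$ is $\aleph_0$-categorical in some full countable language.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) and (iii). Proposition~\ref{product} gives essential saturation. In either language the $0$-definable sets are $\Gamma$-invariant: for $\LGC$ by definition, and for $\LD$ by Proposition~\ref{extend}. By Proposition~\ref{oligo} there are finitely many such sets in each $X^n$.

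(ii)$\implies$(i). In $\LGC$ every correspondence is a $0$-definable subset of $X^2$.

(iii)$\implies$(iv). The Douady language is full and countable (Example~\ref{douady}).

(iv)$\implies$(i). This is Proposition~\ref{finite}.
\end{proof}

We end with some comments on the scope of the argument. Moosa and Pillay expect (iii) and (iv) to be equivalent for all compact complex varieties. Theorem~\ref{main} confirms this for singular strongly minimal ones, but says nothing beyond the strongly minimal case. Section~3 alone shows that $X$ is not essentially $\aleph_0$-categorical when its group of biholomorphisms is infinite, which is the implication applied in~\cite{MP} to McMullen's K3 surfaces. On the other hand, we do not recover the exact description of $\acl(\emptyset)$ given there, as the theorem does not require it. Finally, some input such as Lemma~\ref{orbit} is unavoidable in the converse. An infinite vector space over a finite field is strongly minimal and $\aleph_0$-categorical, and yet has infinitely many definable translations.

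\end{document}
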